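\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fd{{\mathfrak d}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\fr{{\mathfrak r}}
\def\fu{{\mathfrak u}}
\def\fv{{\mathfrak v}}
\def\Nm{{\rm Nm}}
\def\Spec{{\rm Spec}\,}

\title{Weil positivity, counting functions and the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the counting function of the hypothetical curve over $\F_1$ attached to a number field $K$ is determined by Weil positivity. We replace the von Mangoldt function, in the explicit formula for the Hecke characters unramified at all finite places, by arbitrary real weights on the prime powers. If the resulting quadratic form is positive, the weights are the von Mangoldt weights. If it is only bounded below, the Riemann hypothesis already holds for all these characters, and we obtain a sharp bound on the deviation of the weights. For $K=\Q$ we allow weights on all the integers and use only test functions of bounded support. Positivity on $[N^{-1/2},N^{1/2}]$ then determines the weights of the integers $n\le 0.57N$ with an exponentially small error. It follows that the Riemann hypothesis is equivalent to the positivity of the archimedean term alone, on the functions which are orthogonal to their integer dilates.
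\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To carry Weil's proof of the Riemann hypothesis over to a curve $\overline{\Spec\Z}$ over $\F_1$, one seems to need two separate things. The curve should have the right number of points, and its Frobenius correspondences should satisfy the inequality of Castelnuovo and Severi. Connes and Consani take up the first requirement in \cite{CC1}. They find that the counting function must be $n\Lambda(n)$, with $\Lambda$ the von Mangoldt function. They also propose a natural construction, the set of additions on a monoid, whose cardinality has the right support but not the right values. The purpose of this paper is to prove that, once the archimedean contribution is fixed, \emph{the first requirement is a consequence of the second}.

Let $K$ be a number field and let $G$ be its id\`ele class group modulo the units at the finite places. For $K=\Q$ this is $\R_+^*$. Let $\cP\subset G$ be the set of powers $\fp^k$, $k\ge1$, of the prime ideals, and let $|\fm|$ denote the norm of an ideal. Given any function $a:\cP\to\R$, we consider the distribution
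\begin{equation}\label{Wa}
W_a(F)=A(F)-\sum_{\fm\in\cP}\frac{a(\fm)}{|\fm|^{1/2}}\left(F(\fm)+F(\fm^{-1})\right).
\end{equation}
Here $A$ is the archimedean term of the explicit formula, with the poles and the discriminant included. By Weil's criterion \cite{Weil}, $W_\Lambda(f*f^*)\geq0$ holds for all $f$ if and only if the Riemann hypothesis holds for the $L$-functions of all the characters of $G$. We call this last statement ${\rm RH}(K)$.

Our main result (Theorem \ref{main}) concerns arbitrary weights $a$, with no condition on their sign or size. Suppose that
$$
W_a(f*f^*)\geq-\ell\,\|f\|^2\qquad\forall f\in C_c^\infty(G)
$$
for some real number $\ell$. Then ${\rm RH}(K)$ holds, and
\begin{equation}\label{intromain}
\sum_{\fp}\ \sup_{k\ge1}\ \frac{|a(\fp^k)-\Lambda(\fp^k)|}{|\fp|^{k/2}}\ \le\ \ell .
\end{equation}
In particular $W_a$ can be positive only for $a=\Lambda$. Thus a construction which produces a positive form of the shape \eqref{Wa} proves ${\rm RH}(K)$, and there is no need to compute its terms at the finite places. By duality (Corollary \ref{crit}), it is enough to check Weil positivity on test functions which vanish at all the prime powers.

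In the second part of the paper we take $K=\Q$ and ask how much is determined by test functions of bounded support. We now allow a real weight $a_n$ at \emph{every} integer $n\geq2$, so that the primes do not occur in the hypothesis. Theorem \ref{finite} states that positivity for the functions $f$ supported in $[N^{-1/2},N^{1/2}]$ implies
\begin{equation}\label{introfinite}
|a_n-\Lambda(n)|\le N^{B}\exp\left(2\pi\Big(n-\frac N{\sqrt3}\Big)\right)\qquad(2\le n<N)
\end{equation}
with an absolute constant $B$. We deduce (Corollary \ref{wander}) that the Riemann hypothesis is equivalent to the implication
\begin{equation}\label{introwander}
\int_0^\infty f(nx)\overline{f(x)}\,d^*x=0\quad\forall n\ge2\qquad\Longrightarrow\qquad A(f*f^*)\ge0
\end{equation}
for $f\in C_c^\infty(\R_+^*)$. The orthogonality is automatic when $f$ is supported in $[2^{-1/2},2^{1/2}]$. This is the range in which archimedean positivity was studied by Yoshida \cite{Yoshida} and by Connes and Consani \cite{CC2}.

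All these results are unconditional. They do not establish the positivity itself, and we do not prove the Riemann hypothesis.

The closest earlier work known to us is the numerical study in \cite{CC3}. There Connes and Consani observe that positivity confines the prime $2$, viewed as a real parameter, to an interval of length about $10^{-3}$. They also observe, up to $N$ about $7$, that positivity is lost when a prime power is omitted. The estimate \eqref{introfinite} proves a form of this sensitivity for all $N$. It also gives one answer to the question of Suzuki \cite{Suzuki}, who asks what positivity on a fixed interval says about the primes. For the true weights, positivity on a fixed interval is studied in \cite{Yoshida,Bombieri}, and has been certified on a longer interval in \cite{Zhu}. One can compare our results with Hamburger's theorem \cite{Hamburger}, with an inequality taking the place of the functional equation. For the zeta function of a curve over $\F_q$, positivity only confines the numbers of points to a convex set \cite{HP}.

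The proofs use the fact, coming from \cite{Connes} and exploited in \cite{CC3}, that theta series lie in the radical of $W_\Lambda$. The idea that a test function on which an inequality is an equality forces uniqueness is familiar from linear programming bounds \cite{CE,Viazovska}; for such bounds in the explicit formula see \cite{Odlyzko}. After some a priori estimates in \S\ref{secweights}, we compute in \S\ref{secradical} the correlations of a family of theta series. For $K=\Q$ this amounts to a twisted second moment of $\zeta$, as in \cite{BCH}, but we need it for twists of every length. In \S\ref{secrigid} we combine these series by means of a resonator, in the sense of \cite{Sound}, and prove \eqref{intromain}. The proof of \eqref{introfinite} in \S\ref{secfinite} is independent of that of \eqref{intromain}. It turns the weights into a harmonic function, and positivity into a convexity property of its boundary values. We conclude with the maximum principle and a count of nodal lines, a kind of argument used for Maass forms in \cite{GRS}.

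\section{The explicit formula with arbitrary weights}\label{secweights}

\subsection{The group $G$}

Let $K$ have degree $d$ and ring of integers $\cO$. For $y\in K_\infty=K\otimes\R$ we put $\|y\|=\max_v|y_v|$ and $\Nm(y)=|N_{K_\infty/\R}(y)|$. With $I$ the group of fractional ideals, one has
$$
G=(I\times K_\infty^\times)/K^\times,\qquad |(\fa,y)|=|\fa|/\Nm(y).
$$
We embed $I$ in $G$ by $\fa\mapsto(\fa,1)$. The kernel $G^1$ of $x\mapsto |x|$ is compact, and the positive scalars in $K_\infty^\times$ give a splitting $G=G^1\times\R_+^*$. We use the Haar measure which is the product of the probability measure of $G^1$ and of $d^*|x|$. For functions on $G$ we put $f^*(x)=\overline{f(x^{-1})}$, and $\|f\|$ is the $L^2$-norm.

To $x=(\fa,y)$ we associate the lattice $E_x=y\fa^{-1}\subset K_\infty$. Its covolume is proportional to $|x|^{-1}$. We shall use two standard facts.\vspace{.05in}

$\bullet$~A non-zero $\beta\in\fa^{-1}$ satisfies $\|\beta\|\ge|\fa|^{-1/d}$.\vspace{.05in}

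$\bullet$~The lattices $|x|^{1/d}E_x$ form a compact family. Let $E$ be a translate of some $E_x$, of covolume $V\ll1$. Poisson summation then gives, for a Schwartz function $\Psi$ and every $M$,
\begin{equation}\label{poisson}
\sum_{z\in E}\Psi(z)=V^{-1}\int\Psi+O(V^M),
\end{equation}
uniformly on bounded subsets of the Schwartz space.

\subsection{The explicit formula}

Let $\cS(G)$ be the space of smooth functions on $G$ all of whose derivatives are $O(\min(|x|,|x|^{-1})^M)$ for every $M$. Let $\psi$ run through the characters of $G^1$, extended trivially to $\R_+^*$. Up to twists by $|\cdot|^{it}$, these are all the Hecke characters unramified at the finite places. We put
$$
L(s,\psi)=\sum_{\fa\subset\cO}\psi(\fa)|\fa|^{-s},\qquad
\widetilde F(s,\psi)=\int_GF(x)\overline{\psi(x)}\,|x|^{s-1/2}dx .
$$
Let $\gamma(s,\psi)$ be the archimedean factor of $L(s,\psi)$ and $D_K$ the discriminant. The archimedean term is
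\begin{equation}\label{arch}
A(F)=\widetilde F(0,1)+\widetilde F(1,1)+\sum_\psi\frac1{2\pi}\int_\R\widetilde F(\tfrac12+it,\psi)\,\Omega(t,\psi)\,dt,
\end{equation}
where $\Omega(t,\psi)=\log|D_K|+2\Re\frac{\gamma'}{\gamma}(\frac12+it,\psi)$. The distribution $A$ is real and invariant under $x\mapsto x^{-1}$. Define $W_a$ by \eqref{Wa}, and put $\Lambda(\fp^k)=\log|\fp|$. The explicit formula \cite{Weil} reads
\begin{equation}\label{explicit}
W_\Lambda(F)=\sum_\psi\sum_\rho\widetilde F(\rho,\psi)\qquad\forall F\in\cS(G),
\end{equation}
where $\rho$ runs through the non-trivial zeros of $L(s,\psi)$.

\begin{defn}
Let $\ell\in\R$. A function $a:\cP\to\R$ is \emph{$\ell$-positive} if $W_a(f*f^*)+\ell\|f\|^2\ge0$ for all $f\in C_c^\infty(G)$.
\end{defn}

\subsection{A priori bounds}

Until the end of \S\ref{sublimit}, implied constants may depend on $K$, $a$ and $\ell$. Fix a non-negative $h\in C_c^\infty(2^{-1/4},2^{1/4})$ such that $H=h*h^*$ satisfies $\int t^{1/2}H(t)\,d^*t=1$, and put
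$$
w(t)=\int_t^\infty u^{1/2}H(u)\,d^*u .
$$
Thus $w(t)=1$ for $t\le2^{-1/2}$ and $w(t)=0$ for $t\ge2^{1/2}$.

\begin{lem}\label{apriori}
Let $a$ be $\ell$-positive, or let $a=\Lambda$. Then for $X\ge2$ one has\vspace{.05in}

$(1)$~$\sum a(\fm)|\fm|^{-1}w(|\fm|/X)=\log X+O(1)$,\vspace{.05in}

$(2)$~$\sum_{X\le|\fm|\le2X}|a(\fm)|\,|\fm|^{-1}\ll\sqrt{\log X}$,\vspace{.05in}

$(3)$~$a(\fm)\ll|\fm|^{1/2}\log|\fm|$.
\end{lem}

\proof For $\Lambda$ these follow from the estimates of Mertens and Chebyshev in $K$. Let $a$ be $\ell$-positive. Put $U=\{2^{-1/4}<|x|<2^{1/4}\}$, and for $f\in C_c^\infty(U)$ put
$$
q(f)=\|f\|\left(\log(2+\|\nabla f\|/\|f\|)\right)^{1/2}.
$$
By Stirling's formula, $\Omega$ grows logarithmically in the archimedean parameters. By Plancherel's formula and Jensen's inequality, the last term of \eqref{arch}, taken with $|\Omega|$ and $F=f*f^*$, is therefore $O(q(f)^2)$. Since $f*f^*$ vanishes on $\cP^{\pm1}$, we get $W_a(f*f^*)=A(f*f^*)\ll q(f)^2$.

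Let $f_1,f_2\in C_c^\infty(U)$ and let $x_0\in G$ have $|x_0|=X\ge1$. We apply the Cauchy--Schwarz inequality, for the positive translation invariant form $W_a(f*g^*)+\ell(f*g^*)(1)$, to $f_1(\cdot/x_0)$ and $f_2$. With $F=f_1*f_2^*$ this gives
\begin{equation}\label{cs}
\sum_{\fm}\frac{a(\fm)}{|\fm|^{1/2}}F(\fm/x_0)=X^{1/2}\widetilde F(1,1)+O(q(f_1)q(f_2)).
\end{equation}
Taking $f_1=f_2=h(|\cdot|)$, we obtain
$$
\sum_\fm a(\fm)|\fm|^{-1}(|\fm|/X)^{1/2}H(|\fm|/X)=1+O(X^{-1/2}).
$$
Integration against $d^*X$ gives $(1)$.

Now let $X$ be large and let $J=\{\fm\in\cP:2^{-1/8}X\le|\fm|\le2^{1/8}X\}$. Let $\fm\in J$ and let $\fm'\ne\fm$ be an integral ideal. If $\fm'=\gamma\fm$, then $\gamma-1$ is a non-zero element of $\fm^{-1}$. Hence $\fm'$ and $\fm$ are at distance $\gg X^{-1/d}$ in $G$. Let $\eta$ be a real bump function around $1\in G$, of radius a small multiple of $X^{-1/d}$, with $\|\eta\|=1$. For real numbers $c_\fm$ we take
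$$
f_1(x)=\sum_{\fm\in J}c_\fm\,\eta(xx_0/\fm),\qquad f_2=\eta .
$$
Then $F(\fm/x_0)$ equals $c_\fm$ on $J$ and vanishes on the rest of $\cP$. One has $q(f_1)q(f_2)\ll\|c\|_2\log X$. Since $\|\eta\|_1\ll X^{-1/2}$, one also has
$$
X^{1/2}\widetilde F(1,1)\ll X^{-1/2}\|c\|_1\ll\|c\|_2 .
$$
So \eqref{cs} yields $\sum_Ja(\fm)^2/|\fm|\ll\log^2X$, which gives $(3)$. As $\sum_J1/|\fm|\ll1/\log X$, the Cauchy--Schwarz inequality gives $(2)$.
\endproof

It follows that $W_a$ extends continuously to $\cS(G)$, and that $\ell$-positivity extends to all $f\in\cS(G)$.

\section{The radical and the addition of $1$}\label{secradical}

\subsection{Theta series}

Fix a real $\varphi_0\in C_c^\infty(K_\infty)$ supported in $\|z\|\le1$, with $\int\varphi_0=0$ and $\int\varphi_0^2=1$. For $T\ge8$ we put
$$
\varphi(y)=T^{d/2}\varphi_0(T(y-1)),\qquad f_T(x)=|x|^{-1/2}\sum_{z\in E_x}\varphi(z),\qquad C=\tfrac12(T/4)^d .
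$$
The function $f_T$ vanishes for small $|x|$. By \eqref{poisson} it belongs to $\cS(G)$. For a function $g$ on $G$ one has, with a constant $c_K>0$, the unfolding formula
\begin{equation}\label{unfold}
\int_Gg(x)\sum_{z\in E_x}\varphi(z)\,dx=c_K\sum_{\fa\subset\cO}\int_{K_\infty^\times}\varphi(y)\,g((\fa,y))\,\frac{dy}{\Nm(y)} .
\end{equation}
It shows that $\widetilde f_T(s,\psi)$ is the product of $L(1-s,\bar\psi)$ by an entire function, first for $\Re s<0$ and then by continuation. By the functional equation, $\widetilde f_T(s,\psi)$ vanishes at all the non-trivial zeros of $L(s,\psi)$, whether or not they are on the critical line. By \eqref{explicit} we get
\begin{equation}\label{radical}
W_\Lambda(g*g^*)=0\quad\text{for every finite linear combination $g$ of translates of $f_T$.}
\end{equation}

Let $F_T=c_K^{-1}f_T*f_T^*$. This function is real and invariant under $x\mapsto x^{-1}$. Applying \eqref{unfold} once more, we find for $\fr\in I$
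\begin{equation}\label{FT}
F_T(\fr)=|\fr|^{-1/2}\sum_{\fa\subset\cO}\frac{\Theta(\fr\fa)}{|\fa|},\qquad \Theta(\fc)=\sum_{\gamma\in\fc^{-1}}k(T(\gamma-1)).
\end{equation}
Here $k(T(\gamma-1))=\int\varphi(y)\varphi(\gamma y)\,dy$, that is,
$$
k(z)=\int\varphi_0(u)\,\varphi_0(u+z+zu/T)\,du .
$$
The function $k$ is supported in $\|z\|\le3$, and its derivatives are bounded uniformly in $T$. One has $k(0)=1$ and $\int k=0$.

\subsection{Correlations}

The sum $\Theta$ is concentrated near $\gamma=1$. The substitution $\gamma=1+\beta$ turns it into a sum over a lattice which varies smoothly with the ideal. This is where the addition of $K$ enters. Let $\varrho$ be the residue of $\zeta_K$ at $s=1$.

\begin{prop}\label{moment}
Fix an integral ideal $\fv$. There is a bounded function $c_\fv(T)$ such that, for all integral ideals $\fu$ prime to $\fv$,
$$
|\fu\fv|^{1/2}F_T(\fu\fv^{-1})=\varrho\log^+\frac C{|\fu|}+c_\fv(T)\,{\bf 1}_{|\fu|\le C}+O_\fv\left(\min\Big(\frac{|\fu|}C,\frac C{|\fu|}\Big)^{1/d}\right).
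$$
\end{prop}

\proof By \eqref{FT}, the left hand side is $|\fv|R$, with $R=\sum_\fa|\fa|^{-1}\Theta(\fu\fa\fv^{-1})$. If $|\fu|>C$, then \eqref{poisson} and $\int k=0$ give $\Theta(\fu\fa\fv^{-1})\ll C/|\fu\fa|$. So $R\ll C/|\fu|$, as required.

Assume now that $|\fu|\le C$. We write $R=R_1+R_2$ by inserting the weights $w(|\fu\fa|/C)$ and $1-w(|\fu\fa|/C)$.

In $R_1$ one has $|\fu\fa|\le(T/4)^d$. An element $\gamma\neq1$ of $\fv(\fu\fa)^{-1}$ has $\gamma-1\in(\fu\fa)^{-1}$, hence $\|T(\gamma-1)\|\ge4$. So only $\gamma=1$ contributes, and it occurs exactly when $\fv$ divides $\fa$. The number of ideals of norm $\le t$ is $\varrho t+O(t^{1-1/d})$. Therefore
$$
|\fv|R_1=\sum_{\fa}|\fa|^{-1}w(|\fu\fv\fa|/C)=\varrho\log\frac C{|\fu|}+c_1+O\left((|\fu|/C)^{1/d}\right),
$$
with $c_1$ depending only on $\fv$.

To treat $R_2$, we fix integral representatives $\fd$ of the ideal classes. The ideal $\fu\fa$ is of the form $b\fd^{-1}$ with $b\in\fu\fd$, and $b$ is unique up to a unit. By Dirichlet's theorem there is a smooth function $\omega$ on $K_\infty^\times$, homogeneous of degree $0$ and with support compact modulo the positive scalars, such that $\sum_{\epsilon\in\cO^\times}\omega(\epsilon y)=1$. If $b\equiv r$ modulo $\fv\fd$, then
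$$
\Theta(b\fd^{-1}\fv^{-1})=\sum_{z\in\fv\fd}k\Big(\frac{T(z-b)}b\Big)=\Theta_r(b/T),\qquad
\Theta_r(y)=\sum_{\beta\in\fv\fd-r}k(\beta/y).
$$
Thus
$$
R_2=\frac{|\fu|}{T^d}\sum_\fd\sum_{r\in\fd/\fv\fd}\ \sum_{b\in\fu\fd,\ b\equiv r}\Psi_{\fd,r}(b/T),
$$
where
$$
\Psi_{\fd,r}(y)=\frac{|\fd|\,\omega(y)}{\Nm(y)}\left(1-w\Big(\frac{2\cdot4^d\,\Nm(y)}{|\fd|}\Big)\right)\Theta_r(y).
$$
These functions do not depend on $\fu$, and they vanish near $0$. On the support of $\omega$ all the $|y_v|$ are comparable. Since $\int k=0$, Poisson summation shows that $\Theta_r$ and its derivatives decay rapidly there. So the $\Psi_{\fd,r}$ stay in a bounded subset of the Schwartz space as $T$ varies.

Since $\fu$ is prime to $\fv$, the innermost sum runs over a coset of $\fu\fv\fd$. The covolume of $T^{-1}\fu\fv\fd$ is $|\fu|T^{-d}$ times a constant depending only on $\fv\fd$. By \eqref{poisson} we get $R_2=c_2(T)+O(|\fu|/C)$, where $c_2(T)$ is bounded and independent of $\fu$.
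\endproof

\section{Rigidity of the counting function}\label{secrigid}

\subsection{The main theorem}\label{sublimit}

\begin{thm}\label{main}
Let $K$ be a number field and let $a:\cP\to\R$ be $\ell$-positive. Then ${\rm RH}(K)$ holds and
$$
\sum_\fp\ \sup_{k\ge1}\ |\fp|^{-k/2}\,|a(\fp^k)-\Lambda(\fp^k)|\le\ell .
$$
In particular, if $W_a(f*f^*)\ge0$ for all $f\in C_c^\infty(G)$, then $a=\Lambda$.
\end{thm}

\proof Put $\delta=\Lambda-a$. By Lemma \ref{apriori}\,(1), the sum $\sum\delta(\fm)|\fm|^{-1}w(|\fm|/X)$ is bounded. Combining this with Lemma \ref{apriori}\,(2), we get
\begin{equation}\label{small}
\sum_{|\fm|\le C}\frac{\delta(\fm)}{|\fm|}\ll\sqrt{\log C},\qquad
\sum_\fm\frac{|\delta(\fm)|}{|\fm|}\min\Big(\frac{|\fm|}C,\frac C{|\fm|}\Big)^{1/d}\ll\sqrt{\log C}.
\end{equation}
For $m\ge2$ one has, with a constant $c_w$,
$$
\int_1^Cw(m/X)\,d^*X=\log^+(C/m)+c_w{\bf 1}_{m\le C}+O({\bf 1}_{C/2\le m\le2C}).
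$$
Hence
$$
\frac1{\log C}\sum_\fm\frac{\delta(\fm)}{|\fm|}\log^+\frac C{|\fm|}
$$
is bounded. We let $T\to\infty$ along a sequence on which it tends to a limit $\sigma$.

Let $S$ be a finite set of primes and $I_S\subset I$ the subgroup which it generates. We put
$$
\sigma_S=\sigma-\sum_{\fm\in\cP\cap I_S}\frac{\delta(\fm)}{|\fm|},\qquad
P(\fr)=\prod_{\fp\in S}|\fp|^{-|v_\fp(\fr)|/2}\quad(\fr\in I_S).
$$
The series converges absolutely by Lemma \ref{apriori}\,(3). We claim that for $\fr\in I_S$
\begin{equation}\label{limit}
\frac1{\varrho\log C}\sum_{\fm\in\cP}\frac{\delta(\fm)}{|\fm|^{1/2}}F_T(\fr\fm)\ \longrightarrow\ \sigma_SP(\fr)+\sum_{\fm\in\cP\cap I_S}\frac{\delta(\fm)}{|\fm|^{1/2}}P(\fr\fm).
\end{equation}
Write $\fr=\fu\fv^{-1}$ in lowest terms. For $\fm\in I_S$ the denominator of $\fr\fm$ divides $\fv$. By Proposition \ref{moment}, $F_T(\fr\fm)/(\varrho\log C)$ tends to $P(\fr\fm)$ and is $O(|\fm|^{-1/2})$. Dominated convergence then gives the second term of the limit. For $\fm\notin I_S$ the same proposition, applied to $\fu\fm$, gives
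$$
F_T(\fr\fm)=\frac{P(\fr)}{|\fm|^{1/2}}\left(\varrho\log^+\frac C{|\fm|}+c'(T){\bf 1}_{|\fm|\le C}+O\Big(\min\Big(\frac{|\fm|}C,\frac C{|\fm|}\Big)^{1/d}\Big)\right),
$$
with $c'(T)$ bounded and independent of $\fm$. By \eqref{small}, the last two terms contribute $O(\sqrt{\log C})$ to the sum. The first one contributes $\sigma_SP(\fr)$ to the limit. This proves \eqref{limit}.

Let $M$ be a finitely supported real function on $I_S$, and let $\mu=M*M^*$. We apply $\ell$-positivity to $g(x)=\sum M(\fr)f_T(\fr x)$. Using \eqref{radical}, and the fact that $\mu$ and $F_T$ are even, we obtain
$$
\sum_\fr\mu(\fr)\left(\ell F_T(\fr)+2\sum_\fm\frac{\delta(\fm)}{|\fm|^{1/2}}F_T(\fr\fm)\right)\ge0 .
$$
We divide by $\varrho\log C$ and pass to the limit. This gives
\begin{equation}\label{torus}
(\ell+2\sigma_S)(\mu*P)(\cO)+2\sum_{\fm\in\cP\cap I_S}\frac{\delta(\fm)}{|\fm|^{1/2}}(\mu*P)(\fm)\ge0 .
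\end{equation}

We now view functions on $I_S$ as Fourier series in variables $z_\fp$, $\fp\in S$, of modulus one. Then $P$ is a positive multiple of $\prod_S|1-|\fp|^{-1/2}z_\fp|^{-2}$. For any integers $k_\fp\ge1$ and signs $\epsilon_\fp$, we take
$$
M=\prod_{\fp\in S}(1-|\fp|^{-1/2}z_\fp)(1+\epsilon_\fp z_\fp^{k_\fp}).
$$
Then $\mu*P$ is a positive multiple of $\prod_S\big(1+\frac12\epsilon_\fp(z_\fp^{k_\fp}+z_\fp^{-k_\fp})\big)$, and \eqref{torus} becomes
$$
\ell+2\sigma_S+\sum_{\fp\in S}\epsilon_\fp\,|\fp|^{-k_\fp/2}\delta(\fp^{k_\fp})\ge0 .
$$
With $e_\fp=\sup_k|\fp|^{-k/2}|\delta(\fp^k)|$, we conclude that
\begin{equation}\label{ep}
\sum_{\fp\in S}e_\fp\le\ell+2\sigma_S .
\end{equation}
In particular each $e_\fp$ is finite. One has
$$
\sum_k|\delta(\fp^k)|\,|\fp|^{-k}\le\frac{e_\fp}{|\fp|^{1/2}-1},
$$
which is at most $e_\fp/4$ when $|\fp|\ge25$. If $S$ consists of such primes, \eqref{ep} gives $\frac12\sum_Se_\fp\le\ell+2\sigma$. Hence $\sum_\fp e_\fp<\infty$, and the series $\sum\delta(\fm)/|\fm|$ converges absolutely. By dominated convergence its sum is $\sigma$. So $\sigma_S\to0$ as $S$ exhausts the primes, and \eqref{ep} gives $\sum_\fp e_\fp\le\ell$.

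It remains to prove ${\rm RH}(K)$. Suppose that $L(\rho_0,\psi)=0$ with $\Re\rho_0>\frac12$. Choose $f(x)=\psi(x)f_0(|x|)$, with $f_0\in C_c^\infty(\R_+^*)$, such that $F=f*f^*$ has $\widetilde F(\rho_0,\psi)\ne0$. Let $F_X$ be the translate of $F$ by $X\in\R_+^*\subset G$. By the Cauchy--Schwarz inequality, $W_a(F_X)$ is bounded. So is $W_a(F_X)-W_\Lambda(F_X)$, because $\sum e_\fp<\infty$ and the support of $F_X$ contains a bounded number of powers of each $\fp^{\pm1}$. Thus $\sum_\rho\widetilde F(\rho,\psi)X^{\rho-1/2}$ is bounded for $X\ge1$. Its Mellin transform
$$
\sum_\rho\frac{\widetilde F(\rho,\psi)}{z-\rho+\frac12}
$$
is then holomorphic for $\Re z>0$. This contradicts the pole at $z=\rho_0-\frac12$.
\endproof

\begin{rem}{\rm
Assuming ${\rm RH}(K)$, the inequality of Theorem \ref{main} is sharp. Fix a prime $\fp$, put $\ell=\log|\fp|$, and change $\Lambda(\fp^k)$ into $\Lambda(\fp^k)-(-1)^k|\fp|^{k/2}\ell$ for all $k\geq 1$. Then
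$$
W_a(F)+\ell F(1)=W_\Lambda(F)+\ell\sum_{k\in\Z}(-1)^kF(\fp^k).
$$
So $a$ is $\ell$-positive, and equality holds in the theorem.
}\end{rem}

\subsection{Test functions which do not see the primes}

\begin{cor}\label{crit}
The following conditions are equivalent.\vspace{.05in}

$(1)$~${\rm RH}(K)$ holds.\vspace{.05in}

$(2)$~One has $A(F)\ge0$ for every finite sum $F=\sum f_i*f_i^*$, $f_i\in C_c^\infty(G)$, which vanishes on $\cP$.\vspace{.05in}

$(3)$~For every $R>1$ there are real weights $a$ such that $W_a(f*f^*)\ge0$ for all $f\in C_c^\infty(G)$ supported in $R^{-1}<|x|<R$.
\end{cor}

\proof For $F$ as in $(2)$ one has $A(F)=W_\Lambda(F)$. So $(1)\Rightarrow(2)$ follows from \eqref{explicit}.

The set $\cP\cup\cP^{-1}\cup\{1\}$ is closed and discrete in $G$. Given $\fm\in\cP$, let $f_\pm=\eta\pm\eta(\cdot/\fm)$, with $\eta$ a narrow real bump function of norm one, and put $F_{\fm,\pm}=f_\pm*f_\pm^*$. Then $F_{\fm,\pm}(\fm)=\pm1$, and $F_{\fm,\pm}$ vanishes on the rest of $\cP$. If $|\fm|<R^2$ and $\eta$ is narrow enough, a translate of $f_\pm$ is supported in $R^{-1}<|x|<R$.

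$(2)\Rightarrow(3)$. Consider the convex cone generated by the $f*f^*$, with $f$ real and supported in $R^{-1}<|x|<R$. Map it to a finite dimensional space by
$$
F\mapsto\big(A(F),(F(\fm))_{|\fm|<R^2}\big).
$$
By $(2)$, the image does not meet the ray $\{(t,0):t<0\}$. So there is a non-zero linear form $\lambda_0A(F)+\sum\lambda_\fm F(\fm)$, with $\lambda_0\ge0$, which is non-negative on the cone. If $\lambda_0=0$, the functions $F_{\fm,\pm}$ show that all the $\lambda_\fm$ vanish. Hence $\lambda_0>0$, and dividing by $\lambda_0$ gives the weights. Positivity extends to complex $f$, because $W_a$ is real and invariant under inversion.

$(3)\Rightarrow(1)$. Testing against $F_{\fm,\pm}$ shows that, for each $\fm$, the weight $a(\fm)$ stays bounded as $R\to\infty$. A subsequence converges pointwise to a $0$-positive function, and Theorem \ref{main} applies.
\endproof

\section{The case of $\overline{\Spec\Z}$: bounded support}\label{secfinite}

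In this section $K=\Q$ and $G=\R_+^*$, and we drop $\psi$ from the notation.

\begin{thm}\label{finite}
There is an absolute constant $B$ with the following property. Let $N\ge3$ be an integer, let $0\le\varepsilon\le1$, and let $a_2,\dots,a_{N-1}$ be real numbers. Assume that for every smooth $f$ supported in $[N^{-1/2},N^{1/2}]$ the function $F=f*f^*$ satisfies
\begin{equation}\label{hyp}
A(F)-\sum_{2\le n<N}\frac{a_n}{\sqrt n}\left(F(n)+F(n^{-1})\right)\ge-\varepsilon\|f\|^2 .
\end{equation}
Then for $2\le n<N$ one has
$$
|a_n-\Lambda(n)|\le N^Be^{2\pi n}\left(\varepsilon+e^{-2\pi N/\sqrt3}\right).
$$
\end{thm}

We write $X\prec Y$ if $|X|\le N^{B'}Y$ for some absolute constant $B'$. We put $\delta_n=\Lambda(n)-a_n$ for $2\le n<N$.

Let $f$ be the sum or the difference of two bump functions of logarithmic width $1/(8N)$, centred at $n^{-1/2}$ and $n^{1/2}$. Then $F$ vanishes at every integer $\ge2$ except $n$, and \eqref{hyp} gives the a priori bound
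\begin{equation}\label{crude}
\delta_n\prec1 .
\end{equation}

From now on we use the variable $u=\log x$ for test functions.

\subsection{The near radical}

Let $\xi(s)=s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. One has $\xi=\widetilde\Phi$, where
$$
\Phi(u)=e^{u/2}\sum_{m\ge1}\left(8\pi^2m^4e^{4u}-12\pi m^2e^{2u}\right)e^{-\pi m^2e^{2u}}
$$
is Riemann's function. It is even and holomorphic for $|\Im u|<\pi/4$. For $|\phi|\le\pi/6$ we put
$$
g_\phi(u)=(\partial_u+\tfrac12)\Phi(u+i\phi/2),\qquad F_0=\Phi*\Phi^*,\qquad G_\phi=g_\phi*g_\phi^* .
$$
Then
\begin{equation}\label{transforms}
\widetilde F_0(s)=\xi(s)^2,\qquad\widetilde G_\phi(s)=s(1-s)\,\xi(s)^2e^{-i\phi(s-1/2)},\qquad G_\phi(-u)=G_{-\phi}(u).
\end{equation}
Let $c=\cos(\pi/6)=\sqrt3/2$, and put
\begin{equation}\label{defE}
E=\varepsilon+e^{-2\pi cN}+\sum_{2\le n<N}|\delta_n|\,e^{-\pi c(N+n^2/N)} .
\end{equation}

\begin{lem}\label{near}
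There is a real number $\delta_1\prec E$ such that, for $F=F_0$ and for $F=G_\phi$ with $|\phi|\le\pi/6$,
$$
\Pi(F):=\sum_{1\le n<N}\frac{\delta_n}{\sqrt n}\left(F(\log n)+F(-\log n)\right)\ge0 .
$$
\end{lem}

\proof Let $f$ be $\Phi$ or one of the $g_\phi$, and let $F=f*f^*$. The norms $\|f\|$ are bounded above and below. The functions $f$ and $f'$ are $O(\exp(7|u|-\pi ce^{2|u|}))$, and $\widetilde f$ vanishes at all the non-trivial zeros of $\zeta$.

Let $\chi$ be a smooth cutoff with values in $[0,1]$ and $\chi'\prec1$. We take it equal to $1$ for $e^{2|u|}\le N-1$ and supported in $e^{2|u|}\le N$. Put $r=(1-\chi)f$ and $F_\chi=(\chi f)*(\chi f)^*$. One integration by parts gives $\widetilde r(\rho)\prec e^{-\pi cN}/(1+|\Im\rho|)$ in the critical strip. By \eqref{explicit},
$$
W_\Lambda(F_\chi)=\sum_\rho\widetilde r(\rho)\,\overline{\widetilde r(1-\bar\rho)}\prec e^{-2\pi cN}.
$$

Next, $F-F_\chi=r*f^*+(\chi f)*r^*$. On the support of $r$ one has $Y=e^{2|u|}\ge N-1\geq n$, and $e^{2|u\pm\log n|}\ge n^2/Y$. The function $Y+n^2/Y$ increases for $Y\ge n$. It follows that
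$$
(F-F_\chi)(\pm\log n)\prec e^{-\pi c(N+n^2/N)} .
$$
We now apply \eqref{hyp} to $\chi f$. It shows that the terms $n\ge2$ of $\Pi(F)$ have a sum $\ge-N^{B'}E$. The term $n=1$ is $2\delta_1\|f\|^2$. So it suffices to take $\delta_1=N^{B''}E$, with $B''$ large enough.
\endproof

\subsection{From the weights to a harmonic function}

Let $\tau$ be the divisor function, and put $\delta_n=0$ for $n\ge N$. We define
\begin{equation}\label{defV}
b_m=\sum_{n|m}\delta_n\,\tau(m/n),\qquad V(x,y)=\sum_{m\ge1}b_mK_0(2\pi my)\cos(2\pi mx)\quad(y>0).
\end{equation}
The function $V$ is even and $1$-periodic in $x$. It solves
\begin{equation}\label{laplace}
V_{xx}+V_{yy}+y^{-1}V_y=0,
\end{equation}
which is the Laplace equation for functions on $\R^3$ with an axis of symmetry. We study its restriction to the unit circle, together with the Legendre operator:
$$
v(x)=V(x,\sqrt{1-x^2}),\qquad\cL=\partial_x(1-x^2)\partial_x .
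$$

\begin{lem}\label{convex}
The function $\cL^2v$ is non-negative and non-decreasing on $[0,\frac12]$.
\end{lem}

\proof Let $M_s(x)$ be the even solution of $\cL M_s=s(1-s)M_s$ with $M_s(0)=1$. We first show that for $0\le x\le\frac12$
\begin{equation}\label{kernel}
M_s'(x)=s(1-s)\int e^{-i\phi(s-1/2)}\,d\nu_x(\phi),
\end{equation}
where $\nu_x$ is an even positive measure on $[-\pi/6,\pi/6]$, of bounded mass and independent of $s$. Put $x=\sin\theta$, $s=\frac12+it$ and $Z(\theta)=(\cos\theta)^{3/2}M_s'(x)$. Differentiating Legendre's equation, one finds
$$
Z''=\Big(t^2+\frac3{4\cos^2\theta}\Big)Z,\qquad Z(0)=0,\qquad Z'(0)=s(1-s).
$$
Equivalently,
$$
Z(\theta)=s(1-s)\frac{\sinh t\theta}t+\int_0^\theta\frac{\sinh t(\theta-\theta')}t\,\frac{3Z(\theta')}{4\cos^2\theta'}\,d\theta' .
$$
We solve this equation by iteration, using $t^{-1}\sinh t\theta=\frac12\int_{-\theta}^\theta e^{t\phi}d\phi$. Each term is $s(1-s)$ times the Laplace transform of an even positive measure on $[-\theta,\theta]$. The total mass is bounded, as one sees by taking $t=0$. This proves \eqref{kernel}.

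For $\Re s>0$ and $x^2+y^2=1$, $y>0$, one has
$$
\int_0^\infty K_0(2\pi ry)\cos(2\pi rx)\,r^s\,d^*r=\tfrac14\pi^{-s}\Gamma(s/2)^2M_s(x).
$$
Indeed, as a function on the upper half plane, the left hand side is a solution of \eqref{laplace} which is even in $x$ and homogeneous of degree $-s$. Its value at $(0,1)$ is the Mellin transform of $K_0$. With $D(s)=\sum_{n\geq1}\delta_nn^{-s}$, Mellin inversion gives
$$
\cL^2v(x)=\frac1{2\pi i}\int_{\Re s=2}\tfrac14\,\xi(s)^2D(s)M_s(x)\,ds .
$$
The differentiations are justified, since $\xi(s)^2$ decays like $e^{-\pi|\Im s|/2}$ and $M_s$ grows at most like $e^{\pi|\Im s|/6}$, up to powers of $|s|$. By \eqref{transforms}, \eqref{kernel} and Lemma \ref{near}, we get
$$
\cL^2v(0)=\tfrac18\Pi(F_0)\ge0,\qquad(\cL^2v)'(x)=\tfrac18\int\Pi(G_\phi)\,d\nu_x(\phi)\ge0 .\qedhere
$$
\endproof

\subsection{The first coefficient controls all the others}

\begin{prop}\label{nodal}
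There is an absolute constant $c_0$ with the following property. Let $V=\sum_{m\ge1}b_mK_0(2\pi my)\cos(2\pi mx)$, with real coefficients of polynomial growth. If $\cL^2v$ is non-negative and non-decreasing on $[0,\frac12]$, then
$$
|b_m|\le c_0\sqrt m\,e^{2\pi m}|b_1|\qquad\forall m\geq 1 .
$$
\end{prop}

\proof Let $\cU$ be the closed region of the upper half plane which lies outside the open unit discs centred at the integers. Its boundary consists of the translates of the arc $x^2+y^2=1$, $|x|\le\frac12$. These meet at the translates of the corner $o=(\frac12,\frac{\sqrt3}2)$. Equation \eqref{laplace} has no term of order zero, and $V\to0$ as $y\to\infty$. So the maximum principle gives $\sup_\cU|V|=\sup_{[0,1/2]}|v|$.

On the arc we use the coordinate $\lambda=-\log y=-\frac12\log(1-x^2)$. For an even function $z(x)$ one has
\begin{equation}\label{mean}
\frac{dz}{d\lambda}=\frac{1-x^2}x\,z'(x)=\int_0^1(\cL z)(xt)\,dt .
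\end{equation}
Taking $z=\cL v$, we see that $\cL v$ is non-decreasing and convex on $[0,\frac12]$. Taking $z=v$, we see that $p(x)=dv/d\lambda$ is also non-decreasing and convex. In particular $v$ is a convex function of $\lambda$.\vspace{.05in}

\emph{Step 1: one has $p(\frac12)\le0$.} Suppose that $\beta=p(\frac12)>0$. Since $V_x=0$ on the line $x=\frac12$, one has $\beta=-yV_y$ at $o$. The function
$$
V_1=V-V(o)+\beta\log(2y/\sqrt3)
$$
solves \eqref{laplace} and vanishes at $o$ together with its gradient. It is non-negative on the arc, because the convex function $v$ lies above its tangent line. It is periodic and tends to $+\infty$ as $y\to\infty$. By the maximum principle, $V_1\ge0$ on $\cU$.

Now $V_1$ is real analytic near $o$ and is not identically zero. Its lowest Taylor term at $o$ is a harmonic polynomial in two variables, homogeneous of degree at least $2$. Such a polynomial changes sign in every sector of opening greater than $\pi/2$. But near $o$ the region $\cU$ contains a sector of opening $2\pi/3$. This is a contradiction.\vspace{.05in}

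\emph{Step 2: the function $v$ is non-increasing on $[0,\frac12]$, and $|v'|\le32\sup|v|$ there.} By Step 1 and the convexity of $p$, one has $p(0)\le p(x)\le(1-2x)p(0)\le0$. Since $v'=px/(1-x^2)$, it follows that $-\frac23|p(0)|\le v'\le0$, and that
$$
v(0)-v(\tfrac12)\ge|p(0)|\int_0^{1/2}(1-2x)x\,dx=\frac{|p(0)|}{24} .
$$

\emph{Step 3: one has $\sup_\cU|V|\ll|b_1|$.} Otherwise there is a sequence of such functions with $\sup_\cU|V|=1$ and $b_1\to0$. By Step 2 a subsequence converges uniformly on the arc, and hence on $\cU$. The limit $V_\infty$ is continuous, even, periodic and non-zero. It solves \eqref{laplace} in the interior of $\cU$, and it is monotone on the half arc $0\le x\le\frac12$. For $y>1$ it has an expansion of the same form as $V$, whose first non-zero term has an index $m\ge2$. So for large $y$ it has constant and alternating signs on the three vertical lines
$$
x=0,\qquad x=\frac1{2m},\qquad x=\frac1m .
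$$

These lines lie in $\cU^+=\cU\cap\{0\le x\le\frac12\}$. Every connected component of $\{V_\infty\neq0\}$ in $\cU^+$ meets the half arc. Indeed, otherwise $|V_\infty|$ would attain a positive maximum on the component. By the symmetry of $V_\infty$ in the lines $x=0$ and $x=\frac12$, this would be an interior local maximum in $\cU$, which the strong maximum principle excludes.

Thus each of the three lines is joined to the half arc by a path in $\cU^+$ on which $V_\infty$ does not vanish. The middle path is disjoint from the other two. By the Jordan curve theorem, its endpoint lies between theirs. So $V_\infty$ changes sign twice on the half arc, which contradicts its monotonicity.\vspace{.05in}

Finally, the line $y=1$ lies in $\cU$. Hence $|b_m|K_0(2\pi m)\le2\sup_\cU|V|$, and the result follows from $K_0(2\pi m)\gg m^{-1/2}e^{-2\pi m}$.
\endproof

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{finite}]
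By Lemma \ref{convex}, Proposition \ref{nodal} applies to the function \eqref{defV}, for which $b_1=\delta_1\prec E$. M\"obius inversion then gives
\begin{equation}\label{loop}
\delta_n\prec e^{2\pi n}E\qquad(2\le n<N).
\end{equation}
It remains to bound $E$. The function
$$
n\mapsto\pi c(N+n^2/N)-2\pi n
$$
vanishes at $n=N/\sqrt3$, and its derivative is $\le-\pi$ for $n\le N/\sqrt3$. Put $N_0=N/\sqrt3-B_0\log N$. If $B_0$ is a large enough absolute constant, \eqref{loop} shows that the terms of \eqref{defE} with $n\le N_0$ have a sum $\le E/2$. For $n>N_0$ one has $e^{-\pi c(N+n^2/N)}\prec e^{-2\pi N/\sqrt3}$, and we use \eqref{crude}. Since $c>1/\sqrt3$, we obtain $E\prec\varepsilon+e^{-2\pi N/\sqrt3}$. Inserting this in \eqref{loop} proves the theorem.
\end{proof}

\begin{cor}\label{wander}
The following conditions are equivalent.\vspace{.05in}

$(1)$~The Riemann hypothesis holds.\vspace{.05in}

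$(2)$~One has $A(f*f^*)\ge0$ for every $f\in C_c^\infty(\R_+^*)$ which is orthogonal, in $L^2(\R_+^*,d^*x)$, to its dilates $f(n\,\cdot)$ for all integers $n\ge2$.\vspace{.05in}

$(3)$~For every $N\ge3$ there are real numbers $a_2,\dots,a_{N-1}$ which satisfy \eqref{hyp} with $\varepsilon=0$.
\end{cor}

\proof For $f$ as in $(2)$ one has $A(f*f^*)=W_\Lambda(f*f^*)$. This gives $(1)\Rightarrow(2)$.

Assume $(2)$. By a theorem of Boas and Kac \cite{BK}, a continuous positive definite function $F$ on $\R$ supported in $[-L,L]$ can be written $f*f^*$, with $f\in L^2(\R)$ supported in $[-L/2,L/2]$. If $F$ is smooth then so is $f$, since $|\widehat f|^2=\widehat F$ decays rapidly. Hence $A(F)\ge0$ for every finite sum $F=\sum f_i*f_i^*$ which vanishes at all the integers $n\ge2$. The separation argument of Corollary \ref{crit}, with the integers in place of $\cP$, gives $(3)$.

Assume $(3)$. By Theorem \ref{finite}, each $a_n$ tends to $\Lambda(n)$ as $N\to\infty$. Passing to the limit in \eqref{hyp} for a fixed $f$, we get $W_\Lambda(f*f^*)\ge0$. Weil's criterion gives $(1)$.
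\endproof

\begin{rem}{\rm
The constant $c_0$ of Proposition \ref{nodal} comes from a compactness argument, so we have no numerical value for $B$. We also do not claim that the range $n<N/\sqrt3$ is optimal. For a general number field, Theorem \ref{main} takes the set $\cP$ as given and determines the weights on it. We do not know whether the prime powers can be recovered among all the ideals, as they are in Theorem \ref{finite}.
}\end{rem}

\end{document}
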